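\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\up}{{\upharpoonright}}
\newcommand{\dimFS}[1]{\dim_{\textup{FS}}^{#1}}
\newcommand{\dimp}{\dim_{\textup{p}}}
\newcommand{\dLZ}{d_{\textup{LZ}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\emph{Proof.}}{\hfill$\triangleleft$\par\medskip}

\title{Multi-Head Randomness and Full Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence is random for finite-state gamblers exactly when its finite-state dimension is 1. Huang, Li, Lutz, and Lutz (2025) defined multi-head finite-state gamblers in pursuit of the long-standing question whether randomness and full dimension coincide at any other level of effectivity. We show that they do, and we determine exactly which multi-head gamblers have this property. It holds for any number of oblivious heads, and it holds for adaptive gamblers if and only if they have at most two heads. The failure at three heads is robust: a single three-head gambler succeeds on a sequence that has full dimension for all deterministic gambling algorithms with finitely many one-way heads and sublinear memory. Nevertheless, polynomial-time dimension 1 implies randomness for every adaptive multi-head gambler. We also show that randomness and full dimension differ for pushdown, Lempel--Ziv, and logspace gamblers, the other candidates named by those authors.
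\end{abstract}

\section{Introduction}

This paper determines when \emph{randomness} and \emph{full dimension} are equivalent for multi-head finite-state gamblers. A sequence is random for a class of gamblers if none of them wins unbounded capital on it. It has full dimension if none of them wins at an exponential rate. For most classes the second condition is much weaker than the first.

Our question comes from the following developments.
\begin{enumerate}[(i)]
\item Schnorr and Stimm~\cite{SS} proved a dichotomy. On a normal sequence, the capital of a finite-state gambler either becomes constant or decays exponentially. On any other sequence, some finite-state gambler wins exponentially.
\item J.~Lutz~\cite{DCC} effectivized Hausdorff dimension by means of gales, and Dai, Lathrop, J.~Lutz, and Mayordomo~\cite{DLLM} defined finite-state dimension. By the dichotomy, finite-state randomness is equivalent to finite-state dimension 1; see Bourke, Hitchcock, and Vinodchandran~\cite{BHV}.
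\item Huang, Li, J.~Lutz, and N.~Lutz~\cite{HLLL}, building on an example of Becher, Carton, and Heiber~\cite{BCH}, gave finite-state gamblers additional heads that reread the past on an \emph{oblivious} schedule. They proved that every extra head adds power. N.~Lutz~\cite{NL} characterized the resulting dimensions by compression.
\item Cruz, Glashausser, Li, and N.~Lutz~\cite{CGLL} made the head movements \emph{adaptive}. Cruz, Glashausser, and N.~Lutz~\cite{CGL} showed that one adaptive trailing head can outperform any number of oblivious ones.
\end{enumerate}

The stated motivation of~\cite{HLLL} is the long-standing question whether the equivalence in (ii) occurs at any other level of effectivity. That paper lists pushdown, Lempel--Ziv, and logspace gamblers as unresolved candidates, and it closes by asking whether multi-head finite-state dimension 1 implies multi-head finite-state randomness. The Schnorr--Stimm theorem has been extended to probabilistic automata~\cite{BGP,BCG}, but there the random sequences are again the normal ones.

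We settle all of these cases, along with the adaptive ones. The answers fall into three groups.

\begin{center}
\begin{tabular}{l|c|c}
 & \multicolumn{2}{c}{Does randomness follow from}\\
Gamblers & their own dimension 1? & polynomial-time dimension 1?\\ \hline
Oblivious, any number of heads & yes & yes\\
Adaptive, two heads & yes & yes\\ \hline
Adaptive, three or more heads & no & yes\\ \hline
Pushdown, Lempel--Ziv, logspace & no & no
\end{tabular}
\end{center}

Section~\ref{sec:model} defines the gamblers and states our main theorem, the classification of the multi-head cases. Section~\ref{sec:obl} treats oblivious heads. There, $h$-head randomness and $h$-head predimension 1 are both equivalent to a frequency condition that we call \emph{$h$-normality}. Together with the hierarchy of~\cite{HLLL}, this gives infinitely many distinct levels at which randomness equals full dimension. We also show that Champernowne's sequence is random at all of these levels, although its adaptive two-head strong predimension is 0. The gap between these dimensions proved in~\cite{CGL} was about $0.3$.

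Section~\ref{sec:two} proves the equivalence for two adaptive heads. The closest earlier work is the analysis of two-tape automata by \'Alvarez, Becher, and Carton~\cite{ABC}, where neither tape helps to compress the other. Our gamblers bet at only one of their heads, so we have only one direction of that hypothesis.

Section~\ref{sec:three} shows that the equivalence fails at three heads, even if just one head is adaptive. The usual way to separate randomness from full dimension is to alter a random sequence on a sparse set. Section~\ref{sec:poly} shows that this cannot work here, since every counterexample must be predictable at an exponential rate in polynomial time. Our sequence is therefore highly redundant, and the difficulty is to hide the redundancy from every gambler that could profit from it. We do this by combining the block-counting method of Yao and Rivest~\cite{YR} with concentration of measure. (Concentration in Hamming space was applied to effective dimension in~\cite{GMSW}.) Section~\ref{sec:other} treats the last row of the table, where simpler constructions suffice.

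\section{Preliminaries}

\paragraph{String and Sequence Notation}
Fix $\Sigma=\{0,\ldots,k-1\}$ with $k\ge2$. Positions in $S\in\Sigma^\omega$ start at 0. We write $S[i..j]=S[i]\cdots S[j]$ and $S\up n=S[0..n-1]$. A string $u$ \emph{occurs at} $p$ if $S[p..p+|u|-1]=u$. For $A\subseteq\N$, let $\#_nA=|A\cap[0,n)|$. The \emph{density} of $A$ is $\lim_n\#_nA/n$. The density of a subset of a finite product space is its uniform probability. Logarithms are base 2.

\paragraph{Martingales, Randomness, and Dimension}
A \emph{martingale} is a function $d:\Sigma^*\to[0,\infty)$ with $d(w)=\frac1k\sum_bd(wb)$. We always take the initial capital to be 1. A martingale is specified by its \emph{bets}: betting a probability distribution $\beta$ on the next symbol multiplies the capital by $k\beta(b)$ if that symbol is $b$. The uniform distribution is the \emph{even} bet. The \emph{$s$-gale} of $d$ is $d^{(s)}(w)=k^{(s-1)|w|}d(w)$. A gale \emph{succeeds} on $S$ if its values on the prefixes of $S$ are unbounded, and it \emph{succeeds strongly} if they tend to infinity.

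Let $\mathcal C$ be a class of martingales, to which we always add the constant one. A sequence $S$ is \emph{$\mathcal C$-random} if no member of $\mathcal C$ succeeds on it. The dimension $\dim_{\mathcal C}(S)$ is the infimum of the $s\ge0$ for which some $d^{(s)}$ with $d\in\mathcal C$ succeeds on $S$. Requiring strong success gives the strong dimension. Thus
\begin{equation}\label{eq:full}
\dim_{\mathcal C}(S)=1\quad\Longleftrightarrow\quad d(S\up n)\le2^{o(n)}\text{ for every }d\in\mathcal C,
\end{equation}
and randomness always implies full dimension.

The \emph{polynomial-time dimension} $\dimp$~\cite{DCC} comes from the martingales $d$ for which $d(w)$ can be approximated within $2^{-r}$ in time polynomial in $|w|+r$. The \emph{constructive dimension} of $S$ equals $\liminf_nK(S\up n)/(n\log k)$, where $K$ is prefix Kolmogorov complexity~\cite{May}. When it is 1, every computable martingale satisfies the bound in~\eqref{eq:full}.

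\paragraph{The Dichotomy}
We say that $d$ \emph{obeys the dichotomy} on $S$ if $d(S\up n)$ is eventually constant or is at most $2^{-\varepsilon n}$ for some $\varepsilon>0$ and all large $n$. A sequence is \emph{normal} if each string $u$ occurs at a set of positions of density $k^{-|u|}$.

\begin{theorem}[Schnorr and Stimm~\cite{SS}]\label{thm:SS}
Every one-head finite-state gambler obeys the dichotomy on every normal sequence.
\end{theorem}

\paragraph{Concentration of Measure}
We use the following standard form~\cite{McD} of the blowing-up lemma of Ahlswede, G\'acs, and K\"orner. For nonempty $A\subseteq\Sigma^\ell$, uniformly random $u\in\Sigma^\ell$, and $\eta>0$,
\begin{equation}\label{eq:conc}
\Pr[u\in A]\cdot\Pr[u\text{ has Hamming distance at least }\eta\ell\text{ from }A]\le e^{-\eta^2\ell/2}.
\end{equation}

\section{Multi-Head Finite-State Gamblers}\label{sec:model}

We use the adaptive model of~\cite{CGLL}, which contains the oblivious model of~\cite{HLLL}.

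\begin{definition}
An \emph{$h$-head finite-state gambler} $G$ has a finite state set $Q$, an initial state $q_0$, a transition function $\delta:Q\times\Sigma^h\to Q\times\{0,1\}^{h-1}$, and a rational probability distribution $\beta(q)$ on $\Sigma$ for each $q\in Q$.

At time $t$ on input $S$, the gambler has state $q_t$ and head positions $\pi_1(t),\ldots,\pi_h(t)$, all initially 0. The \emph{leading head} is at $\pi_h(t)=t$, and the others are \emph{trailing heads}. In step $t$, the gambler bets $\beta(q_t)$ on $S[t]$. Then $\delta(q_t,S[\pi_1(t)],\ldots,S[\pi_h(t)])$ gives $q_{t+1}$ and tells which trailing heads advance one position.
\end{definition}

We identify a gambler with the martingale defined by its bets. A trailing head is \emph{oblivious} if its moves follow one eventually periodic schedule on all inputs. For $h\in\Z^+\cup\{\infty\}$ and $a\in\N\cup\{\infty\}$, let $\G(h,a)$ be the class of gamblers with at most $h$ heads and at most $a$ non-oblivious trailing heads.

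The class $\G(h,0)$ has the same martingales as the $h$-head gamblers of~\cite{HLLL}, whose positional states serve to generate the schedules. Its dimension is therefore their predimension $\dimFS{(h)}$, and the dimension of $\G(\infty,0)$ is their multi-head finite-state dimension $\dimFS{\textup{MH}}$. The classes $\G(h,\infty)$ give the adaptive predimensions and dimension of~\cite{CGLL}. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Randomness and full dimension are equivalent for $\G(h,a)$ if and only if $a=0$ or $h\le2$.
\end{theorem}

We begin with two consequences of full dimension. In both lemmas, $\G$ is any of the classes $\G(h,a)$, and we consider the run of $G\in\G$ on a sequence $S$ with $\dim_\G(S)=1$.

\begin{lemma}\label{lem:bias}
Let $P\subseteq Q$, $A=\{t:q_t\in P\}$, and $b\in\Sigma$. Then
\[\#_n\{t\in A:S[t]=b\}=\tfrac1k\#_nA+o(n).\]
\end{lemma}
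\begin{proof}
Let $X_t=\mathbf 1[t\in A]\,(\mathbf 1[S[t]=b]-1/k)$. If the assertion fails, then there is a rational $\theta$ with $0<|\theta|<1/2$ such that $\theta\sum_{t<n}X_t\ge2\theta^2n$ for infinitely many $n$. Keep the transitions of $G$, but bet $(1+\theta(\mathbf 1[c=b]-1/k))/k$ on each symbol $c$ in the states of $P$, and bet evenly elsewhere. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, the capital at those $n$ is $\prod_{t<n}(1+\theta X_t)\ge e^{\theta^2n}$. This contradicts~\eqref{eq:full}.
\end{proof}

Let $A_q=\{t:q_t=q\}$. A state $q$ is \emph{rare} if $A_q$ is infinite and $\liminf_n\#_nA_q/n=0$.

\begin{lemma}\label{lem:rare}
If $G$ has no rare state on $S$, then it obeys the dichotomy on $S$.
\end{lemma}
\begin{proof}
We may assume that the capital is never 0. Let $Q'$ be the set of states visited infinitely often. By Lemma~\ref{lem:bias}, each $q\in Q'$ is followed by every symbol, so $\beta(q)$ has full support. The same lemma shows that the logarithm of the capital after $n$ steps is
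\[\sum_{q\in Q'}\#_nA_q\cdot\frac1k\sum_{b\in\Sigma}\log(k\beta(q)(b))+o(n).\]
By strict concavity, the inner sum is negative unless $\beta(q)$ is even. So either all states in $Q'$ bet evenly, or the capital decays exponentially.
\end{proof}

\section{Equivalence for Oblivious Heads}\label{sec:obl}

Oblivious heads move at rational speeds, so they observe windows at positions that stand in fixed rational ratios. This suggests the following extension of normality.

\begin{definition}
A sequence $S$ is \emph{$h$-normal} if, for all positive integers $a_1<\cdots<a_h$ and all strings $u_1,\ldots,u_h$, the set
\[\{n:u_i\text{ occurs at }a_in\text{ for every }i\}\]
has density $k^{-(|u_1|+\cdots+|u_h|)}$.
\end{definition}

Empty strings are allowed, so $h$-normality implies $r$-normality for $r\le h$. In particular, it implies normality.

\begin{theorem}\label{thm:obl}
For $h\in\Z^+$ and $S\in\Sigma^\omega$, the following are equivalent.
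\begin{enumerate}[(1)]
\item $\dimFS{(h)}(S)=1$.
\item $S$ is $h$-normal.
\item Every gambler in $\G(h,0)$ obeys the dichotomy on $S$.
\item $S$ is $\G(h,0)$-random.
\end{enumerate}
\end{theorem}

The proof runs trailing heads slightly ahead of the positions of interest, a device also used in~\cite{NL}. Bounded look-ahead plays a similar role in the theory of conditional normality; see~\cite{Shen}.

\begin{proof}
The implications $(3)\Rightarrow(4)\Rightarrow(1)$ are immediate.

For $(1)\Rightarrow(2)$, we induct on $\sum_i|u_i|$, the case of sum 0 being trivial. Let $u_r=ub$ be the last nonempty string, where $b\in\Sigma$, and let $\ell=\max_i|u_i|$. Let $A$ be the set of $n$ such that $u$ occurs at $a_rn$ and $u_i$ occurs at $a_in$ for each $i<r$. By induction, $A$ has density $k^{1-\sum_i|u_i|}$.

Consider the gambler whose trailing head $i<r$ is at
\[\min\{t,\lfloor a_it/a_r\rfloor+\ell\}\]
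at time $t$. These heads are oblivious. The gambler remembers $t\bmod a_r$ and the $2\ell$ symbols just behind each head. At time $a_rn+|u|$, for large $n$, head $i$ is ahead of $a_in$ by a constant in $[\ell,2\ell]$. Hence, with finitely many exceptions, the state tells whether the current time lies in $\{a_rn+|u|:n\in A\}$. By Lemma~\ref{lem:bias}, the symbol $b$ appears at an asymptotic fraction $1/k$ of these times. This completes the induction.

For $(2)\Rightarrow(3)$, let $G\in\G(h,0)$, and let $P$ be a common period of its schedules. Call steps $Pn,\ldots,Pn+P-1$ \emph{round $n$}. There are integers $v_i\in[0,P]$ and $c_i$ such that $\pi_i(Pn)=v_in+c_i$ for all large $n$, say $n\ge n_0$. Let $c=\max_i|c_i|$, assume $n_0\ge c$, and let $a_1<\cdots<a_r=P$ be the distinct positive values of the $v_i$. Then $r\le h$. During round $n\ge n_0$, a head with $v_i=a_j$ stays in $[a_jn-c,\,a_j(n+1)+c]$, and a head with $v_i=0$ is stationary.

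Let $Z_n$ be the concatenation of the $r$ pieces
\[S[a_jn+c+1\,..\,a_j(n+1)+c]\quad(1\le j<r)\qquad\text{and}\qquad S[Pn..Pn+P-1],\]
and let $Z=Z_{n_0}Z_{n_0+1}\cdots$. For each $m$, the string $Z_n\cdots Z_{n+m-1}$ is a fixed selection of distinct entries from the $r$ windows of length $Pm+c+1$ at $a_1n,\ldots,a_rn$. By (2), it is uniformly distributed in the limit as $n$ varies. Every length-$m$ substring of $Z$ that starts in $Z_n$ lies inside this string, so $Z$ is normal.

A one-head gambler reading $Z$ can simulate $G$ on $S$. For each $j$, it stores the last $P+2c+1$ symbols of the stream formed by the $j$th pieces. It bets evenly on the first $r-1$ pieces of $Z_n$, and it carries out round $n$ of $G$ while reading the last piece. The state of $G$ at round $n_0$, the initial buffers, and the symbols under stationary heads are hard-coded. This gambler makes the same uneven bets as $G$ does from round $n_0$ on, with the same outcomes and a constant slowdown. Theorem~\ref{thm:SS} now gives (3).
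\end{proof}

Applying the theorem for every $h$ answers the closing question of~\cite{HLLL}.

\begin{corollary}\label{cor:mh}
A sequence has multi-head finite-state dimension 1 if and only if it is multi-head finite-state random. Both conditions hold exactly when it is $h$-normal for every $h$.
\end{corollary}

For each $h$, the hierarchy proof in~\cite{HLLL} gives a binary sequence $Y$ with $\dimFS{(h+1)}(Y)<\dimFS{(h)}(Y)=1$. The randomness notions in Theorem~\ref{thm:obl} are therefore pairwise distinct. The next result, proved in Appendix~\ref{app:champ}, gives an explicit sequence that satisfies all of them. It also shows that the level studied in the next section differs from each of them.

\begin{theorem}\label{thm:champ}
The binary Champernowne sequence $C=0\,1\,00\,01\,10\,11\,000\cdots$ is $\G(\infty,0)$-random, and its strong dimension for $\G(2,1)$ is 0.
\end{theorem}

\section{Equivalence for Two Adaptive Heads}\label{sec:two}

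An adaptive head has no fixed speed, so we rule out rare states directly.

\begin{theorem}\label{thm:two}
If $\dim_{\G(2,1)}(S)=1$, then every gambler in $\G(2,1)$ obeys the dichotomy on $S$.
\end{theorem}

Fix such an $S$, which is normal by Theorem~\ref{thm:obl}. Let $G\in\G(2,1)$, and write $\pi(t)$ for the position of its trailing head on $S$. Both $\pi(t)$ and $t-\pi(t)$ are nondecreasing. If either is bounded, then it is eventually constant. In that case a one-head gambler can make the same bets on $S$, and Theorem~\ref{thm:SS} applies. So assume that both tend to infinity. For a state $q$ and a nonempty string $u$, let
\[A_{q,u}=\{t:q_t=q\text{ and }u\text{ occurs at }\pi(t)\}.\]

\begin{lemma}\label{lem:transfer}
Let $v\in\Sigma^*$ and $B\subseteq\N$. Suppose that $t+|v|\in B$ whenever $t\in A_{q,u}$ and $v$ occurs at $t$. Then $\#_nA_{q,u}\le k^{|v|}\#_nB+o(n)$.
\end{lemma}
\begin{proof}
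Choose $t_0$ with $t_0-\pi(t_0)\ge|u|$. A two-head gambler $G'$ with a hard-coded initial phase can keep its trailing head at $\pi(t)+|u|$ for all $t\ge t_0$. It stores the $|u|$ symbols behind that head and uses the first of them to simulate $G$. Its state at time $t$ then tells whether $t\in A_{q,u}$. Let it also remember the last $|v|$ of these answers and the last $|v|$ symbols read by the leading head.

For each prefix $v'$ of $v$, the state of $G'$ now tells, with finitely many exceptions, whether the current time lies in $\{t+|v'|:t\in A_{q,u},\ v'\text{ occurs at }t\}$. Applying Lemma~\ref{lem:bias} once for each symbol of $v$ gives
\[\#_n\{t\in A_{q,u}:v\text{ occurs at }t\}=k^{-|v|}\#_nA_{q,u}+o(n).\]
The left side is at most $\#_nB+|v|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Call a pair $(q,b)\in Q\times\Sigma$ \emph{realized} if it equals $(q_t,S[\pi(t)])$ for some $t$. For each realized pair, fix such a $t$, and let $v$ be the string that the leading head reads from step $t$ through the next move of the trailing head. The same pair followed by the same $v$ always produces that move. Apply Lemma~\ref{lem:transfer} with $B=\{t\ge1:\pi(t)>\pi(t-1)\}$ and sum over the realized pairs. This gives $n\le O(\pi(n))+o(n)$, so
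\begin{equation}\label{eq:speed}
\pi(n)=\Omega(n).
\end{equation}

Now let $q^*$ be a state that is visited infinitely often. Call $(q,b)$ \emph{terminal} if $q=q^*$ or the pair is not realized. Call $(q,u)$ \emph{productive} if there is a string $v$ with the following property. When $G$ starts in state $q$, with its trailing head reading $u$ and its leading head reading $v$ as separate tapes, then after $|v|$ steps the trailing head is still on $u$ and the current pair is terminal. Extending $u$ preserves productivity.

For every $q$ and nonempty $u$, some extension of $u$ is productive with $q$. Indeed, start $G$ on $(q,u)$ and stop as soon as the current pair is terminal. Until then the pair is realized, so we can supply leading symbols that advance the trailing head. Continue until this head is on the last symbol of $u$. If the pair is still not terminal, then it equals $(q_t,S[\pi(t)])$ for some $t$. Choose $t'>t$ with $q_{t'}=q^*$. Appending $S[\pi(t)+1..\pi(t')]$ to $u$ and supplying $S[t..t'-1]$ to the leading head brings $G$ to $q^*$.

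Extending once for each state, we obtain a single $u$ that is productive with every $q$. In the run on $S$, a terminal pair must have state $q^*$. Lemma~\ref{lem:transfer} with $B=A_{q^*}$ therefore gives
\[\#_n\{t:u\text{ occurs at }\pi(t)\}=\sum_q\#_nA_{q,u}\le O(\#_nA_{q^*})+o(n).\]
Since $S$ is normal, the left side is at least $(k^{-|u|}-o(1))\pi(n)$, which is $\Omega(n)$ by~\eqref{eq:speed}. So $q^*$ is not rare, and Lemma~\ref{lem:rare} completes the proof.
\end{proof}

\section{Failure of Equivalence for Three Heads}\label{sec:three}

Our counterexample has full dimension against a much stronger kind of gambler. It therefore owes nothing to the finite memory of its opponents or to the limit on their head speeds.

\begin{definition}
A \emph{scanning gambler} is a deterministic machine with a memory and finitely many heads, one of which is leading. All heads start at position 0. A \emph{configuration} consists of the memory contents and the head positions. In each step, the configuration and the scanned symbols determine the new memory contents and the set of heads that advance one position. The step that moves the leading head to position $n$ also determines a bet on $S[n]$; the bet on $S[0]$ is fixed. We require the following.
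\begin{itemize}
\item On every input, the leading head moves infinitely often and no head passes it.
\item Over all inputs, only $2^{o(n)}$ configurations occur with the leading head in $[0,n]$.
\end{itemize}
\end{definition}

Such a gambler knows where its heads are, may use $o(n)$ bits of memory, and may move its trailing heads arbitrarily far between bets. Every member of $\G(\infty,\infty)$ is a scanning gambler.

\begin{theorem}\label{thm:three}
There is a gambler $G^*\in\G(3,1)$ with the following property. For every countable class $\mathcal H$ of scanning gamblers, $G^*$ succeeds strongly on some sequence $S$ with $\dim_{\mathcal H}(S)=1$.
\end{theorem}

Divide $S$ into \emph{cells} $(x_j,y_j,z_j)=S[3j..3j+2]$. Nearly every $y_j$ will repeat an earlier symbol $x_{j-g}$, at a distance $g$ that changes from time to time. The two trailing heads of $G^*$ follow this repetition, and $G^*$ bets only when they see it fail. The directions for following the repetition near cell $j$ appear near cell $5j$, too late to help anyone bet on $y_j$.

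An opponent could try to find $g$ without the directions. The next lemma, proved in Appendix~\ref{app:three}, says that a few well-chosen errors in the repetition make this impossible.

\begin{lemma}\label{lem:hide}
Let $H_1,\ldots,H_r$ be scanning gamblers. For every sufficiently large $N$ there is a positive integer $L\le N/r$ with the following property. Suppose that cells $0,\ldots,N-1$ are given and that values are prescribed for $\varphi$ of the symbols $z_N,\ldots,z_{N+L-1}$. Then there are an integer $g\in[0,L/r]$ and a filling of cells $N,\ldots,N+L-1$, respecting the prescribed values, such that
\begin{enumerate}[(a)]
\item $y_j=x_{j-g}$ for all but at most $3L/r$ of these cells, and
\item each $H_i$ multiplies its capital by at most $2^{L/r}k^{\varphi}$ on these cells.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\emph{The gambler.} Round $j$ consists of steps $15j,\ldots,15j+14$, in which the leading head crosses cells $5j,\ldots,5j+4$. Head 1 moves in step 0 and in the last three steps of every round. It is oblivious, and it reads $y_j$ in step $15j+1$. In that step, $G^*$ compares the symbols under heads 1 and 2.
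\begin{itemize}
\item If they agree, then $G^*$ sets $c=1$.
\item If they differ, then $G^*$ bets everything on $z_{5j}=0$ in the next step. It sets $c$ to the number of nonzero symbols among $z_{5j+1}$ and $z_{5j+2}$.
\end{itemize}
The value $c$ is known after step $15j+8$, and head 2 advances $3c$ positions during the last six steps of the round. All other bets are even.

\emph{The sequence.} Enlarge $\mathcal H$ to contain all one-head finite-state gamblers, and list it as $H_1,H_2,\ldots$. Start with $N_0$ all-zero cells, where $N_0$ exceeds the threshold of Lemma~\ref{lem:hide} for $H_1$. Once $N_t$ cells are filled, let $r_t$ be the largest $r\le t+1$ such that $N_t$ exceeds the threshold for $H_1,\ldots,H_r$. Use the lemma, with the prescriptions described below, to fill \emph{region} $t$. This region consists of the next $L_t$ cells, and $N_{t+1}=N_t+L_t$. Call the resulting distance $g_t$ the \emph{target} of these cells. The initial cells have target 0. Note that $r_t\to\infty$ and $N_{t+1}/N_t\to1$.

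Define \emph{lags} $\lambda_j\in[0,j]$ as follows, starting from $\lambda_0=0$. Call $j$ a \emph{mismatch} if $y_j\ne x_{j-\lambda_j}$. If $j$ is a mismatch and $\lambda_j$ differs from the target of cell $j$, then $\lambda_{j+1}$ is one unit closer to that target. Otherwise $\lambda_{j+1}=\lambda_j$. For each mismatch $j$, prescribe $z_{5j}=0$, and prescribe $z_{5j+1},z_{5j+2}\in\{0,1\}$ so that
\[z_{5j+1}+z_{5j+2}=1-(\lambda_{j+1}-\lambda_j).\]
This definition is not circular. The initial cells contain no mismatch, and since $N_{t+1}\le2N_t$, the prescriptions in region $t$ come from mismatches $j<N_t$.

\emph{Full dimension.} A mismatch at which the lag equals the target is one of the exceptions in Lemma~\ref{lem:hide}(a). Any other mismatch reduces the distance between lag and target by 1. That distance increases only when a region $s$ begins, and then by at most $g_{s-1}+g_s$, where $g_{-1}=0$. So the number of mismatches below $N_{t+1}$ is at most
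\[\sum_{s\le t}\left(\frac{3L_s}{r_s}+2g_s\right)\le5\sum_{s\le t}\frac{L_s}{r_s}=o(N_{t+1}).\]
Hence the mismatches have density 0, and so do the prescribed positions.

Fix $i$. Lemma~\ref{lem:hide}(b) applies to $H_i$ in all but finitely many regions, so its capital after $N_t$ cells is at most $2^{o(N_t)}$. Within region $t$, its capital grows by a factor of at most $k^{3L_t}=2^{o(N_t)}$. By~\eqref{eq:full}, $\dim_{\mathcal H}(S)=1$.

\emph{Success.} By induction and the prescriptions, head 2 of $G^*$ reads $x_{j-\lambda_j}$ in step $15j+1$. So $G^*$ multiplies its capital by $k$ once for each mismatch and makes no other uneven bet. Suppose there were only finitely many mismatches. Then $y_j=x_{j-\lambda}$ for some constant $\lambda\ge0$ and all large $j$, so a one-head gambler would win exponentially on $S$. This contradicts $\dim_{\mathcal H}(S)=1$, so $G^*$ succeeds strongly.
\end{proof}

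\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:obl} and Corollary~\ref{cor:mh} cover $a=0$ and $h=1$. Theorem~\ref{thm:two} covers $h=2$ with $a\ge1$. In all other cases $G^*\in\G(h,a)$, and we apply Theorem~\ref{thm:three} with $\mathcal H=\G(h,a)$.
\end{proof}

\section{Randomness from Polynomial-Time Dimension}\label{sec:poly}

In the sequence just constructed, a third of the symbols are redundant. Some linear amount of redundancy is unavoidable.

\begin{theorem}\label{thm:poly}
If $\dimp(S)=1$, then every gambler in $\G(\infty,\infty)$ obeys the dichotomy on $S$.
\end{theorem}

Informally, the heads usually form small clusters that are far apart. If a state is visited infinitely often, then some short continuation in front of each cluster leads to it, so a rare state forces the input to avoid these continuations again and again. The avoidances are dependent, since the heads reread one another's data. However, each position is passed by only $h$ heads, and this lets a polynomial-time martingale exploit them. The full proof is in Appendix~\ref{app:poly}.

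\section{Pushdown, Lempel--Ziv, and Logspace Gamblers}\label{sec:other}

A \emph{pushdown gambler}~\cite{DN,AMM} is a finite-state gambler with a stack. Its transitions and bets may depend on the top stack symbol, which may be a bottom marker. The \emph{Lempel--Ziv martingale} $\dLZ$~\cite{Feder,LV} parses its input into phrases, each being the shortest nonempty continuation that is not an earlier phrase. There are $1+(k-1)i$ candidates for the $i$th phrase, and $\dLZ$ divides its capital equally among them.

\begin{theorem}\label{thm:other}
Each of the following succeeds on some sequence of constructive dimension 1: a logspace martingale, a pushdown gambler, and $\dLZ$. Hence full dimension does not imply randomness in any of these settings.
\end{theorem}
\begin{proof}
Let $\mu$ be a probability measure on $\Sigma^\omega$, and write $\mu(w)$ for the probability of the prefix $w$. By Kraft's inequality, the strings $w\in\Sigma^n$ with $\mu(w)<n^{-2}2^{-K(w)}$ have total measure at most $n^{-2}$. So, almost surely, $K(S\up n)\ge-\log\mu(S\up n)-2\log n$ for all large $n$. It thus suffices to find $\mu$ under which, almost surely, the gambler succeeds and $k^n\mu(S\up n)\le2^{o(n)}$.

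For logspace, put 0 at each position that is a power of 2, choose the other symbols uniformly, and bet on those zeros.

For a pushdown gambler, let the next symbol be 0 whenever the prefix has equally many 0s and 1s, and let it be uniform otherwise. The excess of 0s over 1s is a symmetric random walk reflected at 0. This walk is null recurrent, so the forced positions almost surely form an infinite set of density 0. The gambler keeps the excess on its stack and bets everything on 0 when it sees the bottom marker.

For $\dLZ$, suppose that $w\in\Sigma^n$ has complete phrases $w_1,\ldots,w_c$. They are distinct, so $c=O(n/\log n)$, and $\dLZ(w)\ge k^n(k(c+1))^{-(c+1)}$. Let $p$ be a distribution on $\Sigma$ with full support, extended multiplicatively to strings. We use a form of Ziv's inequality. Distinctness gives $\sum_ip(w_i)/(|w_i|+1)^2\le1$, so the inequality of arithmetic and geometric means yields
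\[c\log c\le-\log p(w)+2c\log(1+n/c).\]
Therefore $\log\dLZ(w)\ge\log(k^np(w))-o(n)$. If $p$ is not uniform, the law of large numbers shows that $\dLZ$ almost surely tends to infinity on any fixed prefix followed by independent symbols with law $p$.

Choose such nonuniform distributions $p_1,p_2,\ldots$ converging to the uniform one. Under $\mu$, let the symbols be independent, with law $p_j$ on $[n_{j-1},n_j)$. Here $n_0=0$, and $n_j$ is chosen so large that $\dLZ(S\up n_j)\ge j$ with probability at least $1-2^{-j}$. Then $\dLZ$ succeeds almost surely, and $k^n\mu(S\up n)\le2^{o(n)}$ for every $S$.
\end{proof}

Two trailing heads, one advancing on each 0 and the other on each 1, coincide exactly at the forced positions of the pushdown example. So Theorem~\ref{thm:poly} becomes false if the heads can sense when they coincide.

\section{Conclusion}

The equivalence of randomness and full dimension is not special to one-head finite-state gamblers. It holds throughout the oblivious multi-head hierarchy, at the limit of that hierarchy, and for two adaptive heads. It fails for every countable class of scanning gamblers that contains $\G(3,1)$.

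Two questions seem natural. Theorem~\ref{thm:obl} describes oblivious multi-head randomness without mentioning machines. Is there a comparable description of adaptive two-head randomness? Also, the proof of Theorem~\ref{thm:two} uses the fact that the trailing head never gains on the leading head. Does the theorem survive when the trailing head may move faster?

\begin{thebibliography}{99}
\bibitem{AMM} P.~Albert, E.~Mayordomo, and P.~Moser. Bounded pushdown dimension vs Lempel Ziv information density. arXiv:0704.2386.
\bibitem{ABC} N.~\'Alvarez, V.~Becher, and O.~Carton. Finite-state independence and normal sequences. \emph{J. Comput. Syst. Sci.} 103, 2019.
\bibitem{BCH} V.~Becher, O.~Carton, and P.~A. Heiber. Finite-state independence. \emph{Theory Comput. Syst.} 62, 2018.
\bibitem{BCG} L.~Bienvenu, S.~Cifuentes, and H.~Gimbert. Characterizing normality via automata and random matrix products. arXiv:2604.12457.
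\bibitem{BGP} L.~Bienvenu, H.~Gimbert, and S.~Pulari. The Agafonov and Schnorr--Stimm theorems for probabilistic automata. arXiv:2502.12307.
\bibitem{BHV} C.~Bourke, J.~M. Hitchcock, and N.~V. Vinodchandran. Entropy rates and finite-state dimension. \emph{Theoret. Comput. Sci.} 349, 2005.
\bibitem{CGLL} J.~Cruz, S.~Glashausser, X.~Li, and N.~Lutz. Adaptive multi-head finite-state gamblers. arXiv:2603.16034.
\bibitem{CGL} J.~Cruz, S.~Glashausser, and N.~Lutz. One adaptive trailing head can outperform many oblivious trailing heads. arXiv:2606.00127.
\bibitem{DLLM} J.~J. Dai, J.~I. Lathrop, J.~H. Lutz, and E.~Mayordomo. Finite-state dimension. \emph{Theoret. Comput. Sci.} 310, 2004.
\bibitem{DN} D.~Doty and J.~Nichols. Pushdown dimension. \emph{Theoret. Comput. Sci.} 381, 2007.
\bibitem{Feder} M.~Feder. Gambling using a finite state machine. \emph{IEEE Trans. Inform. Theory} 37, 1991.
\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
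\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{GMSW} N.~Greenberg, J.~S. Miller, A.~Shen, and L.~B. Westrick. Dimension 1 sequences are close to randoms. \emph{Theoret. Comput. Sci.} 705, 2018.
\bibitem{HLLL} X.~Huang, X.~Li, J.~H. Lutz, and N.~Lutz. Multi-head finite-state dimension. arXiv:2509.22912.
\bibitem{LV} M.~L\'opez-Vald\'es. Lempel-Ziv dimension for Lempel-Ziv compression. ECCC TR06-077, 2006.
\bibitem{DCC} J.~H. Lutz. Dimension in complexity classes. \emph{SIAM J. Comput.} 32, 2003.
\bibitem{NL} N.~Lutz. Multihead finite-state compression. arXiv:2510.17544.
\bibitem{May} E.~Mayordomo. A Kolmogorov complexity characterization of constructive Hausdorff dimension. \emph{Inform. Process. Lett.} 84, 2002.
\bibitem{McD} C.~McDiarmid. Concentration. In \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}. Springer, 1998.
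\bibitem{SS} C.~P. Schnorr and H.~Stimm. Endliche Automaten und Zufallsfolgen. \emph{Acta Inform.} 1, 1972.
\bibitem{Shen} A.~Shen. Conditional normality and finite-state dimensions revisited. arXiv:2403.01534.
\bibitem{YR} A.~C. Yao and R.~L. Rivest. $k+1$ heads are better than $k$. \emph{J. ACM} 25, 1978.
\end{thebibliography}

\appendix

\section{Appendix: Proof of Theorem~\ref{thm:champ}}\label{app:champ}

\emph{Level} $L$ of $C$ lists the strings of length $L$. It starts at position $P_L=(L-2)2^L+2$.

\begin{proof}[Proof of randomness]
By Corollary~\ref{cor:mh}, it suffices to prove $h$-normality for every $h$. Fix $a_1<\cdots<a_h$. For each $n$, write
\[a_in=P_{L_i}+L_im_i+(L_i-e_i),\qquad0\le m_i<2^{L_i},\quad1\le e_i\le L_i.\]
The $e_i$ bits of $C$ starting at $a_in$ are the first $e_i$ binary digits of $\xi_i(n)=m_i2^{-e_i}\bmod1$. It is enough to show that $(\xi_1(n),\ldots,\xi_h(n))$ is equidistributed in $[0,1)^h$ and that, for each $\ell$, the set of $n$ with $\min_ie_i<\ell$ has density 0.

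Fix $\varepsilon>0$, let $N$ be large, and let $L$ be the level containing position $N$. Then $2^L\le N$. Split $[\varepsilon N,N)$ into $O(1)$ intervals on which all the $L_i$ are constant. On these intervals $L_i=L+O(1)$.

Call $n$ \emph{good} if the numbers $0,e_1,\ldots,e_h,L$ are pairwise at least $\sqrt L$ apart. For large $L$, this implies $\sqrt L\le e_i\le L-\sqrt L$. When $n$ increases by 1, each $e_i$ decreases by $a_i$, except at $O(N/L)$ values of $n$. Between two consecutive exceptions, each $e_i$ and each difference $e_i-e_{i'}$ with $i\ne i'$ is linear in $n$ with nonzero integer slope. So only $O(\sqrt L)$ values there fail to be good. Hence all but $O(N/\sqrt L)$ values in $[\varepsilon N,N)$ are good, which proves the assertion about $\min_ie_i$.

Now split each interval into residue classes modulo $\Lambda=L_1\cdots L_h$. Along a class, each $e_i$ is constant, and $m_i$ increases in steps of the positive integer $b_i=a_i\Lambda/L_i=O(L^h)$. Fix a nonzero $(c_1,\ldots,c_h)\in\Z^h$. Modulo 1, the sum $\sum_ic_i\xi_i(n)$ increases along the class in steps of
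\[\theta=\sum_ic_ib_i2^{-e_i}.\]
In a good class, for large $L$, the nonzero term with the least $e_i$ is at least twice as large in absolute value as all the others together. Hence $2^{-L+\sqrt L-1}\le|\theta|\le1/2$. The sum of $\exp(2\pi\sqrt{-1}\sum_ic_i\xi_i(n))$ over the class is a geometric sum of absolute value at most $1/(2|\theta|)\le2^{L-\sqrt L}$. There are $O(L^h)$ classes, so the sum over all $n<N$ has absolute value at most $\varepsilon N+o(N)$. Weyl's criterion gives equidistribution.
\end{proof}

\begin{proof}[Proof of strong dimension 0]
The gambler maintains a distance $\lambda$ by keeping its trailing head $\lambda-1$ positions behind the leading head. It remembers the bit just behind the trailing head, and it bets $1-\varepsilon$ on $C[t]=C[t-\lambda]$, for a small rational $\varepsilon>0$. Call $(C[t-\lambda],C[t])$ the \emph{pair} at step $t$. If this pair is $(1,0)$ and the previous pair had equal entries, then the trailing head pauses for one step, increasing $\lambda$ by 1. A hard-coded initial phase arranges that $\lambda=3$ at the second string of level 3.

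Suppose that $\lambda=L$ within level $L\ge3$, beyond its first string. Each string $u10^r$ is compared with its predecessor $u01^r$. A pair $(1,0)$ then always follows an unequal pair, so no pause occurs. The last pair of the level is $(0,1)$.

Level $L+1$ begins with $0^{L+1}$, $0^L1$, $0^{L-1}10$, $0^{L-1}11$. Its first four 1s are thus at offsets $2L+1$, $3L+1$, $4L+2$, and $4L+3$. Its first $L$ pairs are $(1,0)$, and each follows an unequal pair. The next pair $(1,0)$ is at offset $4L+1$, and it follows $(0,0)$. At that point $\lambda$ becomes $L+1$.

By induction, $\lambda=L$ throughout level $L$ after its first four strings. Counting from $0^L$ to $1^L$ flips fewer than $2^{L+1}$ bits, so level $L$ contains $O(2^L)$ wrong predictions among $L2^L$ positions. The wrong predictions therefore have density 0, and the capital is at least $(2-2\varepsilon)^n2^{-o(n)}$. The $s$-gale succeeds strongly whenever $s>-\log(1-\varepsilon)$. Now let $\varepsilon\to0$.
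\end{proof}

\section{Appendix: Proofs from Section~\ref{sec:three}}\label{app:three}

Let $R\subseteq(\Sigma^\ell)^m$. A pair of coordinates is \emph{separated} in $R$ if every way of fixing the other $m-2$ coordinates leaves a section of the form $A\times A'$. We first show that in a fairly dense set, separated coordinates can be made nearly equal.

\begin{lemma}\label{lem:match}
For all $p\in\N$ and $\varepsilon>0$ there is a $\delta>0$ such that the following holds for all sufficiently large $\ell$. If $R\subseteq(\Sigma^\ell)^m$ has density at least $2^{-\delta\ell}$ and at most $p$ disjoint separated pairs are given, then $R$ contains a point at which the two strings of each given pair differ in at most $\varepsilon\ell$ places.
\end{lemma}
\begin{proof}
We induct on $p$. With no pairs, it suffices that $R$ is nonempty. Let $\delta'$ work for $p-1$. Choose $\eta\in(0,\varepsilon/2]$ so small that a Hamming ball of radius $\eta\ell$ has at most $2^{\delta'\ell/4}$ points. Put $\delta=\min\{\delta'/4,\eta^2/2\}$. By~\eqref{eq:conc}, for large $\ell$, at least three quarters of $\Sigma^\ell$ lies within distance $\eta\ell$ of any set of density at least $2^{-\delta\ell-1}$.

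Take one of the given pairs. Call an assignment to the other coordinates \emph{rich} if its section $A\times A'$ has density at least $2^{-\delta\ell-1}$. The rich assignments have density at least $2^{-\delta\ell-1}$. For each of them, at least half of all $u\in\Sigma^\ell$ are within $\eta\ell$ of both $A$ and $A'$. So one string $u$ has this property for a set of assignments of density at least $2^{-\delta\ell-2}$.

There are at most $2^{\delta'\ell/2}$ pairs $(v,v')$ with both entries within $\eta\ell$ of $u$. One such pair therefore belongs to the section for a set $R'$ of assignments of density at least
\[2^{-\delta\ell-2-\delta'\ell/2}\ge2^{-\delta'\ell}.\]
Here we take $R'$ to consist of all assignments that form a point of $R$ together with $(v,v')$. The remaining pairs are separated in $R'$, and $v$ and $v'$ differ in at most $\varepsilon\ell$ places. Apply the induction hypothesis to $R'$.
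\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Let $H_i$ have $h_i$ heads, and put
\[h=\sum_ih_i,\qquad B=4h^3r^2,\qquad I=2hB.\]
Choose $s=s(N)\ge1$ with $s=o(N)$ such that each $H_i$ has at most $2^s$ configurations with its leading head in the first $2N$ cells. Let $\ell=\lceil\sqrt{Ns}\,\rceil$ and $L=B\ell$. Then $s=o(\ell)$ and $\ell=o(N)$, so $L\le N/r$ for large $N$. Divide the $L$ new cells into $B$ consecutive \emph{blocks} of $\ell$ cells. Let $X_b,Y_b\in\Sigma^\ell$ be the strings of $x$-symbols and $y$-symbols in block $b$. All estimates below are uniform in the given cells and the prescription.

\emph{Periods.} Consider the run of $H_i$ from the arrival of its leading head at position $3N-1$ until its arrival at $3(N+L)-1$. The first configuration is determined by the given cells. Cut this run into \emph{periods} after each step in which a head enters a new block. Since heads move one way, $H_i$ has at most $h_iB+1$ periods, and these bounds sum to at most $I$.

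The \emph{free gain} of a period is the product of the capital factors at the unprescribed positions that the leading head enters during it. Fill all unprescribed positions independently and uniformly. The symbols before a position determine both the bet on it and the period in which it is entered. So the free gain of the $e$th period of $H_i$, taken to be 1 if there is no such period, has expectation 1. By Markov's inequality, with probability at least $1/2$ every free gain is at most $2I$.

\emph{Fixing the runs.} The \emph{trace} of a filling lists, for each gambler, the configurations at the ends of its periods. There are at most $(2^s+1)^I=2^{o(\ell)}$ traces. By averaging, we can fix the $z$-symbols and a trace so that the following set has density $2^{-o(\ell)}$:
\[R=\{(X_1,Y_1,\ldots,X_B,Y_B):\text{this trace occurs and every free gain is at most }2I\}.\]
At every point of $R$, each gambler multiplies its capital by at most $(2I)^Ik^\varphi$. For large $N$, this gives (b). It remains to find a point of $R$ that satisfies (a).

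\emph{Choosing the distance.} Membership in $R$ is a conjunction of conditions, one for each period of the trace. The condition says that the gambler, started in the recorded first configuration, ends the period in the recorded last configuration and has free gain at most $2I$. Say that the period \emph{sees} the blocks that contain a head in one of these two configurations. It sees at most $2h$ blocks, and its condition depends on no other block.

Call two blocks \emph{linked} if some period sees both. There are at most $2h^2I=4h^3B$ linked pairs. So for some integer $\Delta\in[1,B/r]$, at most $4h^3r=B/r$ of the pairs $(b-\Delta,b)$ are linked.

If $b>\Delta$ and blocks $b-\Delta$ and $b$ are not linked, then no condition involves both $X_{b-\Delta}$ and $Y_b$. These two coordinates are therefore separated in $R$. The pairs obtained in this way are disjoint, and there are at most $B$ of them. For large $N$, Lemma~\ref{lem:match} gives a point of $R$ at which each of these pairs differs in at most $\ell/r$ places. Let $g=\Delta\ell\le L/r$. At this point, the number of new cells with $y_j\ne x_{j-g}$ is at most
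\[\Delta\ell+\frac Br\,\ell+B\,\frac\ell r\le\frac{3L}r.\qedhere\]
\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:poly}}\label{app:poly}

\begin{proof}
The martingales in $\G(\infty,\infty)$ are computable in polynomial time, so $S$ has full dimension for this class. By Lemma~\ref{lem:rare}, it suffices to rule out rare states. Suppose that an $h$-head gambler $G$ has a rare state $q^*$ on $S$. Let $\mathcal N$ be an infinite set of lengths along which $\#_nA_{q^*}/n\to0$.

\emph{Clusters.} By diagonalization, thin $\mathcal N$ so that, for every two heads and every $j\in\N$, the frequency with which those heads are at distance $j$ converges along $\mathcal N$. For each pair of heads, these limits sum to at most 1. Choose $D$ so that the limits with $j>D$, summed over all pairs, total less than $1/2$. Then, for each $M>D$ and all large $n\in\mathcal N$,
\begin{equation}\label{eq:gap}
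\#_n\{t:\text{no two heads are at a distance in }(D,M]\text{ at time }t\}\ge n/2.
\end{equation}

A configuration of $G$ consists of its state and head positions. Order the heads by position and cut at each gap greater than $D$. This divides them into \emph{clusters}. The \emph{span} of a cluster is the closed interval between its outermost heads. The \emph{view} consists of the state, the partition into clusters, the offset of each head in its span, and the input string on each span. There are finitely many views.

A view is \emph{live} if it occurs in the run on $S$. Since $q^*$ is visited infinitely often, there is an $m\ge1$ such that every live view has an occurrence that is followed by $q^*$ within $m$ steps. Fix one such occurrence for each live view. The \emph{key} of the view lists the $m$ symbols that follow each span at that occurrence. Whenever $G$ has this view, on any input, and the spans are followed by the key, its heads read the same symbols for $m$ steps. It then reaches $q^*$ within $m$ steps.

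\emph{Unlucky epochs.} Let $\ell\ge8m$ be a constant, to be chosen below, and put $M=\ell+m+D$. An \emph{opportunity} is a moment at which the view is live and no two heads are at a distance in $(D,M]$. An \emph{epoch} is a run of $\ell$ steps, with moments $0,\ldots,\ell$. It is \emph{unlucky} if at least $\ell/4$ of the moments $0,\ldots,\ell-1$ are opportunities and the state is never $q^*$.

\begin{claim}\label{cl:unlucky}
There is a $\gamma>0$, independent of $\ell$, such that an epoch started in any fixed configuration on a uniformly random input is unlucky with probability at most $2^{-\gamma\ell}$.
\end{claim}
\begin{claimproof}
Expose each input symbol when its position first lies in a span during the epoch. The exposed symbols determine the run and the views so far. At an opportunity, let $p$ be the right end of a span. Any head beyond $p$ is beyond $p+M$, so it has been beyond $p+m+D$ throughout the epoch. The other heads have never been beyond $p$. Hence positions $p+1,\ldots,p+m$ are unexposed. These intervals are disjoint for different clusters, so the key follows with conditional probability at least $k^{-hm}$.

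Greedily select opportunities at least $m$ steps apart among the moments up to $\ell-m$. An unlucky epoch has at least $(\ell/4-m)/m\ge\ell/(8m)$ selected opportunities, and none leads to $q^*$ within $m$ steps. The outcome of each is known by the time the next is selected. The probability is therefore at most $(1-k^{-hm})^{\ell/(8m)}$.
\end{claimproof}

Divide the run on $S$ into consecutive epochs. Let $n\in\mathcal N$ be large and let $N=\lfloor n/\ell\rfloor$. By~\eqref{eq:gap}, the first $N$ epochs contain at least $N\ell/2-\ell$ opportunities, so at least $N/4-1$ of them contain $\ell/4$ or more. Only $o(N)$ of them visit $q^*$. Thus, for infinitely many $N$, at least $N/5$ of the first $N$ epochs are unlucky.

\emph{The martingale.} What follows is a betting version of Finner's inequality for events in which each variable is read at most $h$ times~\cite{Finner,GLSS}.

A \emph{record} of length $N$ consists of configurations $c_0,\ldots,c_N$ and a set of \emph{marked} indices $e<N$. We require that $c_0$ is the initial configuration and that, from $c_e$ to $c_{e+1}$, the leading head advances $\ell$ positions and each other head advances between 0 and $\ell$. There are $\rho^N$ records, where $\rho=2|Q|(\ell+1)^{h-1}$.

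Fix a record $\tau$. If head $i$ is at $p$ in $c_e$ and at $p'$ in $c_{e+1}$, let $W_{e,i}=[p,p')$, and let $W_e=\bigcup_iW_{e,i}$. Let $E_e$ be the set of inputs on which the epoch started in $c_e$ is unlucky and ends in $c_{e+1}$. Every position in a span is at most $D$ to the right of a head. So membership in $E_e$ depends only on $W_e$ and at most $h(D+1)$ further positions. Let $F_e$ be the set of inputs that agree on $W_e$ with a member of $E_e$. By Claim~\ref{cl:unlucky},
\[\Pr[F_e]\le\kappa:=k^{h(D+1)}2^{-\gamma\ell}.\]
Now fix $\ell$ so large that $\kappa^{-1/(5h)}\ge4\rho$.

For each marked $e$ with $F_e\ne\emptyset$, consider the martingale $f_e(w)=\Pr[F_e\mid w]/\Pr[F_e]$, where we condition on the input beginning with $w$. It bets evenly outside $W_e$, and we let it bet evenly once its value is 0. Assign its bet at each position of $W_e$ to the least $i$ for which $W_{e,i}$ contains that position. For fixed $i$, the intervals $W_{e,i}$ are disjoint. So there is a martingale $d_{\tau,i}$ that makes all the bets assigned to $i$ and bets evenly elsewhere. Let $d_N$ be the average of $d_{\tau,i}$ over all records of length $N$ and all $i$, and let
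\[d=\sum_{N\ge1}2^{-N}d_N.\]

Suppose that at least $N/5$ of the first $N$ epochs on $S$ are unlucky. Let $\tau$ be the true record, with the unlucky epochs marked. Every $W_e$ lies in $[0,N\ell)$, so
\[\prod_{i=1}^hd_{\tau,i}(S\up N\ell)=\prod_{e\text{ marked}}\frac1{\Pr[F_e]}\ge\kappa^{-N/5}.\]
By the inequality of arithmetic and geometric means, $d_N(S\up N\ell)\ge\rho^{-N}\kappa^{-N/(5h)}\ge4^N$. Hence $d(S\up N\ell)\ge2^N$ for infinitely many $N$.

\emph{Running time.} The value $d_{\tau,i}(w)$ is a product of one factor for each $e$. That factor depends only on $w$, $i$, $c_e$, $c_{e+1}$, and whether $e$ is marked. It belongs to a fixed finite set of rationals, and it can be found by enumerating the assignments to $O(1)$ positions. Only polynomially many configurations appear in records of length $N$. Dynamic programming over the pairs $(e,c_e)$ therefore computes $d_N(w)$ in time polynomial in $N+|w|$. Since $d_N(w)\le k^{|w|}$, the terms with $N>\lceil|w|\log k\rceil+r$ contribute at most $2^{-r}$ to $d(w)$. So $d$ is a polynomial-time martingale, which contradicts $\dimp(S)=1$.
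\end{proof}

\end{document}
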